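\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\la{\lambda}
\newcommand\Q{\mathbb Q}
\newcommand\Y{\mathbb Y}
\newcommand\FF{\mathbb F}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\End{\operatorname{End}}
\newcommand\RTab{\operatorname{RTab}}
\newcommand\wH{\widetilde H}
\newcommand\Wm{\mathcal W}
\newcommand\kk{\mathbf k}
\newcommand\ccdot{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Dual interpolation Macdonald functions]
{A short proof of the combinatorial formula for dual interpolation
Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski expressed the functions dual to the interpolation Macdonald
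symmetric functions as sums over tableaux, and so obtained a Cauchy-type
identity involving rational symmetric functions. We give a short proof of
his formula. It amounts to the equality of two triangular operators. They
have the same diagonal, and both commute with $D+p_1$, where $D$ is the
first Macdonald operator; this forces them to coincide. The argument also
constructs the interpolation functions, so that it depends only on standard
facts about ordinary Macdonald polynomials. The Jack version of the
Cauchy-type identity follows by a limit in a finite sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Preface}
The Macdonald symmetric functions $P_\mu$ and their duals $Q_\mu$ satisfy
\begin{equation}\label{eq1.A}
\sum_{\mu}P_\mu(x_1,x_2,\dots)Q_\mu(y_1,y_2,\dots)
=\prod_{i,j}\frac{(x_iy_jt;q)_\infty}{(x_iy_j;q)_\infty}.
\end{equation}
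Knop \cite{Knop}, Sahi \cite{Sahi96}, and Okounkov \cite{Ok} studied
inhomogeneous versions $I_\mu$ of the $P_\mu$, singled out by vanishing
conditions. If $I_\mu$ is put in place of $P_\mu$ in \eqref{eq1.A}, then
$Q_\mu$ has to be replaced by a certain power series $H_\mu$. The main
theorem of Olshanski's paper \cite[Theorem 5.1]{Ols} computes these series:
after a simple modification, $H_\mu$ becomes a sum over tableaux of
products of explicit rational functions.

That theorem is equivalent to a Pieri-type rule for the $I_\mu$. In
\cite{Ols} the rule is proved by a method of Rains \cite{Rains}. One works
in $N$ variables and expands the product of $I_\nu$ and
$\prod_i(ax_i;q)_m$. The coefficients are polynomials in $a$. Their zeros
are located by an induction on diagrams, based on the extra vanishing
theorem of Knop and Okounkov, and a limit and a count of degrees then
determine them. Finally, $aq^m$ is promoted to an independent variable and
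specialized again. Our aim is to replace all these steps by a single
commutation relation.

\subsection{The results}

(1) We prove the combinatorial formula (Theorem \ref{thm.comb}) in its full
form, over $\Q(q,t)$ and with infinitely many variables. The only
computation that uses an explicit formula for an operator comes down to
$$
(z/q;q)_\infty=(1-z/q)(z;q)_\infty .
$$
We need neither extra vanishing, nor the binomial formula, nor the tableau
formula or the difference equations for the $I_\mu$.

\smallskip

(2) From the theory of interpolation functions the proof takes only their
existence, which is already presupposed by the statement of the theorem.
Proposition \ref{prop.exist} shows that existence, and extra vanishing
with it, follow from the same commutation relation.

\smallskip

(3) The Cauchy-type identity for interpolation Jack polynomials
\cite[Theorem 8.1]{Ols} is obtained as a quick corollary
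(Theorem \ref{thm.Jack}).

\smallskip

The $q$-difference equations of \cite[\S7]{Ols} are neither used nor
reproved here.

\subsection{Comments}
The formula being proved is Olshanski's. The tableau sums in it had
appeared in another role in Lascoux and Warnaar \cite{LW}: up to
normalization and inversion of $q$ and $t$, they are the functions
$R_\mu(X;b)$ with $b=q^{-1}$. There the symmetry of these sums is derived
from Rains' Sears transformation for skew Macdonald polynomials.

Two of our three lemmas are familiar. The degree one Pieri rule in Lemma
\ref{lem.mult} goes back to Okounkov and Olshanski \cite[\S9]{OO}; see
also Chen and Sahi \cite[Lemma 3.1]{CS}. Lemma \ref{lem.rigid} expresses
the principle that such a rule determines all structure constants
recursively. It was used by Molev and Sagan \cite{MS}, by Knutson and Tao
\cite{KT}, and, for interpolation Macdonald polynomials, by Sahi
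\cite{Sahi11}.

The point of the present note is Lemma \ref{lem.comm}, which solves this
recursion in closed form. I have not seen the theorem proved in this way,
but the lemma has close relatives. A multiplication operator placed between
two diagonal operators of the type we use occurs in the five-term relation
of Garsia and Mellit \cite{GM}, and in the work of Ben Dali and D'Adderio
\cite{BD}, who apply that relation to shifted Macdonald polynomials. Both
papers rely on an identity of Garsia, Haiman, and Tesler \cite{GHT}, which
we do not need. Commutators of $D$ with $p_1$ are a standard tool in that
circle of ideas. The way we move $D$ past the Cauchy kernel is borrowed
from Macdonald \cite[Ch.~VI, \S3]{M}.

\subsection{Organization of the paper}
Section \ref{sect2} contains the definitions and the facts quoted from
\cite{M}. The combinatorial formula is stated and proved in Section
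\ref{sect3}. The other two sections are complements: Section \ref{sect4}
constructs the $I_\mu$, and Section \ref{sect5} treats the Jack limit.

\section{Interpolation functions and their duals}\label{sect2}

\subsection{Preliminaries}
The base field is $\FF:=\Q(q,t)$. We use the following notation.

$\bullet$ $\Sym$ is the $\FF$-algebra of symmetric functions in
$x_1,x_2,\dots$, and $p_1,p_2,\dots$ are the power sums.

$\bullet$ $\Y$ is the set of Young diagrams, and $\Y(N)$ is the set of those
with at most $N$ rows. We write $\mu\succ\nu$ if
$\mu_i\ge\nu_i\ge\mu_{i+1}$ for all $i$.

$\bullet$ $(z;q)_\infty$ is the power series
$\exp\bigl(-\sum_{n\ge1}z^n/(n(1-q^n))\bigr)$.

$\bullet$ For a box $s=(i,j)$ and a diagram $\la$,
$$
w(s):=q^{-j}t^{i-1},\qquad [y]_\la:=\prod_{s\in\la}(1-y\,w(s)).
$$

Define $\Pi(y)\in\Sym[[y]]$ and $g_n\in\Sym$ by
\begin{equation}\label{eq2.Pi}
\Pi(y):=\prod_i\frac{(x_iyt;q)_\infty}{(x_iy;q)_\infty}
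=\exp\Bigl(\sum_{n\ge1}\frac{1-t^n}{1-q^n}\,\frac{p_ny^n}{n}\Bigr)
=\sum_{n\ge0}g_ny^n.
\end{equation}
Besides \eqref{eq1.A}, we need two facts about the $P_\mu$. The first is
the Pieri rule \cite[Ch.~VI, (6.24)(i)]{M}:
\begin{equation}\label{eq2.Pieri}
\Pi(y)P_\nu=\sum_{\mu\succ\nu}\varphi_{\mu/\nu}\,y^{|\mu|-|\nu|}P_\mu,
\end{equation}
where $\varphi_{\mu/\nu}\in\FF$ and $\varphi_{\nu/\nu}=1$. In particular,
$p_1P_\nu$ involves only diagrams obtained by adding a box to $\nu$.

The second is the eigenvalue equation in $N$ variables. Setting
$x_{N+1}=x_{N+2}=\dots=0$ sends $P_\mu$ to a polynomial $P_{\mu\mid N}$,
which is zero unless $\mu\in\Y(N)$. Let $T_i$ be the substitution
$x_i\mapsto x_i/q$, and let $A_i:=\prod_{j\ne i}(x_i-tx_j)/(x_i-x_j)$. Then
\begin{equation}\label{eq2.Mac}
\sum_{i=1}^N A_iT_i\,P_{\mu\mid N}
=\Bigl(\sum_{i=1}^N q^{-\mu_i}t^{i-1}\Bigr)P_{\mu\mid N}.
\end{equation}
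This is the first-order case of \cite[Ch.~VI, (4.15)]{M} with $q$ and $t$
inverted; the inversion does not change $P_\mu$
\cite[Ch.~VI, (4.14)(iv)]{M}.

\subsection{Interpolation symmetric functions}
The \emph{node} attached to $\la\in\Y$ is
$X(\la):=(q^{-\la_1},q^{-\la_2}t,q^{-\la_3}t^2,\dots)$. Evaluation at
$X(\la)$ means the algebra morphism $\Sym\to\FF$ obtained by summing the
geometric tail of each power sum:
\begin{equation}\label{eq2.node}
p_n(X(\la))=\frac1{1-t^n}+\sum_{i}(q^{-n\la_i}-1)t^{n(i-1)}
=\frac1{1-t^n}+(1-q^n)\sum_{s\in\la}w(s)^n.
\end{equation}
The values $d_\la:=p_1(X(\la))$ are pairwise distinct, because different
boxes give different monomials $w(s)$. Put
$$
G(y):=(y;q)_\infty\,\Pi(y).
$$
Inserting \eqref{eq2.node} into \eqref{eq2.Pi}, we find
\begin{equation}\label{eq2.G}
G(y)\big|_{X(\la)}=\frac{[ty]_\la}{[y]_\la}.
\end{equation}

The \emph{interpolation functions} are the unique elements $I_\mu\in\Sym$
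with the following properties (see \cite{Knop}, \cite{Sahi96}, \cite{Ok},
or Section \ref{sect4} below):

\smallskip

(I1) $I_\mu=P_\mu+\text{terms of degree less than $|\mu|$}$;

(I2) for $|\la|\le|\mu|$, the value $I_\mu(X(\la))$ is nonzero if and only
if $\la=\mu$.

\smallskip

\noindent By (I1) they form a basis of $\Sym$. For $\mu\in\Y(N)$, the
substitution $x_i=t^{i-1}$ ($i>N$) turns $I_\mu$ into the $N$-variate
interpolation polynomial $I_{\mu\mid N}$, since the latter is characterized
by the same conditions with $\la\in\Y(N)$. So our $I_\mu$ are those of
\cite{Ols}.

\subsection{Dual functions}
The \emph{dual functions} $H_\mu(y_1,y_2,\dots)$ are the symmetric power
series with $\langle I_\mu,H_\nu\rangle_{q,t}=\delta_{\mu\nu}$, where the
bracket is Macdonald's scalar product. Their modified versions are
$$
\wH_\mu(u_1,u_2,\dots):=H_\mu(u_1^{-1},u_2^{-1},\dots)
\prod_j(u_j^{-1};q)_\infty .
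$$
The sum in \eqref{eq1.A} is the same for every pair of dual bases. Hence
\begin{equation}\label{eq2.Cauchy}
\sum_{\mu\in\Y}I_\mu\cdot\wH_\mu(u_1,u_2,\dots)=\prod_j G(u_j^{-1}),
\end{equation}
as power series in the $u_j^{-1}$ with coefficients in $\Sym$. We write
$\wH_{\mu\mid K}(u_1,\dots,u_K)$ for the result of setting $u_j=\infty$ for
all $j>K$.

\section{Combinatorial formula}\label{sect3}

\subsection{Formulation of the theorem}
For $\mu\succ\nu$ put
\begin{equation}\label{eq3.W}
\Wm_{\mu/\nu}(u):=\varphi_{\mu/\nu}\,
\frac{\prod_{i\ge1}\prod_{j=\mu_{i+1}+1}^{\nu_i}(u-q^{-j}t^i)}
{(u-q^{-1})\cdots(u-q^{-\mu_1})}.
\end{equation}
Let $\RTab(\mu)$ be the set of reverse tableaux of shape $\mu$, that is, of
chains $\mu=\mu(0)\succ\mu(1)\succ\cdots$ which end in empty diagrams. Let
$\RTab(\mu,K)$ be the subset where $\mu(K)=\varnothing$.

\begin{theorem}[{Olshanski \cite[Theorem 5.1]{Ols}}]\label{thm.comb}
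For every $\mu\in\Y$,
$$
\wH_\mu(u_1,u_2,\dots)=\sum_{\RTab(\mu)}\ \prod_{i\ge1}
\Wm_{\mu(i-1)/\mu(i)}(u_i).
$$
\end{theorem}

\begin{corollary}\label{cor.rat}
$\wH_{\mu\mid K}$ is the rational function given by the same sum taken over
$\RTab(\mu,K)$. In particular, it is zero unless $\mu\in\Y(K)$.
\end{corollary}

\subsection{A reformulation}
As in \cite{Ols}, we deduce both statements from a Pieri-type rule.

\begin{theorem}\label{thm.Pieri}
For every $\nu\in\Y$, we have in $\Sym[[y]]$
\begin{equation}\label{eq3.Pieri}
G(y)\,I_\nu=\sum_{\mu\succ\nu}\varphi_{\mu/\nu}\,y^{|\mu|-|\nu|}\,
\frac{[ty]_\nu}{[y]_\mu}\,I_\mu .
\end{equation}
\end{theorem}

\begin{proof}[Derivation of Theorem \ref{thm.comb} and Corollary
\ref{cor.rat}]
For $y=u^{-1}$, the coefficient of $I_\mu$ in \eqref{eq3.Pieri} is
$$
\varphi_{\mu/\nu}\,
\frac{\prod_{(i,j)\in\nu}(u-q^{-j}t^{i})}
{\prod_{(i,j)\in\mu}(u-q^{-j}t^{i-1})}.
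$$
The factors from row $i+1$ of $\mu$ cancel the first $\mu_{i+1}$ factors
from row $i$ of $\nu$, and what remains is $\Wm_{\mu/\nu}(u)$. Now multiply
$1=I_\varnothing$ successively by $G(u_K^{-1}),\dots,G(u_1^{-1})$ and
compare the result with \eqref{eq2.Cauchy}. This gives the corollary. Since
$\Wm_{\mu/\nu}(\infty)=\delta_{\mu\nu}$, it follows that the two sides in
Theorem \ref{thm.comb} agree when $u_j=\infty$ for $j>K$. As $K$ is
arbitrary, they are equal.
\end{proof}

Splitting off $u_1$ in Theorem \ref{thm.comb} also gives the one-variable
skew dual functions of \cite[Theorem 5.4]{Ols}: $H_{\mu/\nu}(y)$ equals
$\Wm_{\mu/\nu}(y^{-1})/(y;q)_\infty$ if $\mu\succ\nu$, and zero otherwise.

\subsection{Proof of Theorem \ref{thm.Pieri}}
An element of $\Sym$ will also denote the operator of multiplication by it.
The entries of an operator $C$ on $\Sym$ are defined by
$CP_\nu=\sum_\mu C_{\mu\nu}P_\mu$. We call $C$ \emph{triangular} if
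$C_{\mu\nu}=0$ whenever $|\mu|\le|\nu|$ and $\mu\ne\nu$. Operators depending
on $y$ belong to $\End(\Sym)[[y]]$, and statements about them are meant
coefficientwise. Define
$$
\Psi P_\mu:=I_\mu,\qquad DP_\mu:=d_\mu P_\mu,\qquad
\Delta(y)P_\mu:=[y]_\mu P_\mu,
$$
and, for $f\in\Sym$,
$$
M_f:=\Psi^{-1}f\,\Psi,\qquad L:=D+p_1,\qquad
B(y):=\Delta(y)^{-1}\,\Pi(y)\,\Delta(ty).
$$
By \eqref{eq2.Pieri},
\begin{equation}\label{eq3.B}
B(y)P_\nu=\sum_{\mu\succ\nu}\varphi_{\mu/\nu}\,y^{|\mu|-|\nu|}\,
\frac{[ty]_\nu}{[y]_\mu}\,P_\mu .
\end{equation}
Thus Theorem \ref{thm.Pieri} says that $M_{G(y)}=B(y)$.

\begin{lemma}\label{lem.mult}
Each $M_f$ is triangular, with $(M_f)_{\nu\nu}=f(X(\nu))$. Moreover,
$M_{p_1}=L$.
\end{lemma}

\begin{proof}
By (I2), the function $h:=(f-f(X(\nu)))I_\nu$ vanishes at all nodes
$X(\la)$ with $|\la|\le|\nu|$. If $I_\mu$ occurs in the expansion of $h$
and $|\mu|$ is as small as possible, then $h(X(\mu))\ne0$, again by (I2).
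So only diagrams with $|\mu|>|\nu|$ occur, which is the first claim. For
$f=p_1$ we have $\deg h=|\nu|+1$, so all these diagrams have $|\nu|+1$
boxes. Comparing top homogeneous components gives $h=\Psi(p_1P_\nu)$.
\end{proof}

\begin{lemma}\label{lem.rigid}
A triangular operator which commutes with $L$ is determined by its diagonal
entries.
\end{lemma}

\begin{proof}
Let $C$ be such an operator with zero diagonal. If $C\ne0$, take a nonzero
entry $C_{\mu\nu}$ with the least value of $|\mu|-|\nu|$. Since $p_1$ raises
degree by one, the $(\mu,\nu)$ entries of $p_1C$ and $Cp_1$ are zero.
Therefore $0=(LC-CL)_{\mu\nu}=(d_\mu-d_\nu)C_{\mu\nu}$, which is impossible
because $d_\mu\ne d_\nu$.
\end{proof}

\begin{lemma}\label{lem.comm}
$B(y)$ commutes with $L$.
\end{lemma}

\begin{proof}
Put $E:=(Dp_1-p_1D)/(1-q)$. It is enough to show that
\begin{align}
\Delta(y)\,L&=(L-yE)\,\Delta(y),\label{eq3.a}\\
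(L-yE)\,\Pi(y)&=\Pi(y)\,(L-tyE),\label{eq3.b}
\end{align}
for then $L$ passes through the three factors of $B(y)$, becoming in turn
$L-yE$, then $L-tyE$, and then $L$ again.

In \eqref{eq3.a} the diagonal entries agree. The only other entries to
consider are those where $\mu$ is $\nu$ with a box $s$ added. In that case
$d_\mu-d_\nu=(1-q)w(s)$, so $E_{\mu\nu}=w(s)(p_1)_{\mu\nu}$, and the
required equality is $[y]_\mu=(1-yw(s))[y]_\nu$.

In \eqref{eq3.b} we may replace $L$ by $D$, as $p_1$ commutes with
$\Pi(y)$. It suffices to check the relation after setting
$x_{N+1}=x_{N+2}=\dots=0$, for every $N$. By \eqref{eq2.Mac}, $D$ then acts
as $c+\sum_iA_iT_i$, with the constant $c=t^N/(1-t)$. Since
$T_ip_1-p_1T_i=(q^{-1}-1)x_iT_i$, the operator $D-yE$ acts as
$$
c+\sum_{i=1}^N A_i\,(1-yx_i/q)\,T_i .
$$
Finally, $(z/q;q)_\infty=(1-z/q)(z;q)_\infty$ gives
$$
(1-yx_i/q)\,T_i\,\Pi(y)=\Pi(y)\,(1-tyx_i/q)\,T_i .
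$$
Multiplying by $A_i$ and summing over $i$, we get \eqref{eq3.b}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.Pieri}]
By Lemma \ref{lem.mult} and \eqref{eq2.G}, the operator $M_{G(y)}$ is
triangular with diagonal entries $[ty]_\nu/[y]_\nu$. It commutes with
$M_{p_1}=L$, because $\Sym$ is commutative. By \eqref{eq3.B} and Lemma
\ref{lem.comm}, the operator $B(y)$ has the same properties. Lemma
\ref{lem.rigid} shows that $M_{G(y)}=B(y)$.
\end{proof}

\section{Construction of the interpolation functions}\label{sect4}

The definitions of $L$ and $B(y)$, and Lemmas \ref{lem.rigid} and
\ref{lem.comm}, do not involve the $I_\mu$. We can therefore use them to
prove the following theorem of Knop, Sahi, and Okounkov. The idea of
relating $P_\mu$ and $I_\mu$ by applying commuting operators to the
constant $1$ appears, with other operators, in \cite{KS} and \cite{Knop}.

\begin{proposition}\label{prop.exist}
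There are unique elements $I_\mu\in\Sym$ satisfying {\rm(I1)} and
{\rm(I2)}. Moreover, $I_\mu(X(\la))=0$ unless $\la\supseteq\mu$.
\end{proposition}

\begin{proof}
\emph{Step} 1. Let $G_n$ and $B_n$ be the coefficients of $y^n$ in $G(y)$
and $B(y)$. By \eqref{eq2.Pi}, the elements $g_1,g_2,\dots$ freely generate
$\Sym$. So do $G_1,G_2,\dots$, since $G_n$ has top component $g_n$. The
commutator of $B_m$ and $B_n$ is triangular, has zero diagonal, and
commutes with $L$; hence it is zero. We thus have an algebra morphism
$f\mapsto B_f$ which sends $G_n$ to $B_n$. It satisfies
\begin{equation}\label{eq4.A}
(B_f)_{\mu\nu}=0\ \text{ unless }\mu\supseteq\nu,\qquad
(B_f)_{\nu\nu}=f(X(\nu)).
\end{equation}
Indeed, this holds for $f=G_n$ by \eqref{eq3.B} and \eqref{eq2.G}, and it is
inherited by sums and products.

\emph{Step} 2. By \eqref{eq3.B}, $B_n$ is multiplication by $g_n$ plus an
operator raising degree by less than $n$. Hence the linear map
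$f\mapsto B_f1$ preserves top homogeneous components, and so is bijective.
Define $I_\mu$ by $B_{I_\mu}1=P_\mu$. Then (I1) holds, and
$$
B_{I_\mu}P_\la=B_{I_\mu}B_{I_\la}1=B_{I_\la}P_\mu .
$$
Take the coefficient of $P_\la$. By \eqref{eq4.A}, it is $I_\mu(X(\la))$ on
the left, and it is zero on the right unless $\la\supseteq\mu$.

\emph{Step} 3. The evaluations at the nodes $X(\la)$ with $|\la|\le n$ are
distinct algebra morphisms, so they are linearly independent. They
annihilate every $I_\mu$ with $|\mu|>n$. Hence the square matrix
$[I_\mu(X(\la))]_{|\la|,|\mu|\le n}$ is invertible. It is triangular by
Step 2, so its diagonal entries are nonzero, and (I2) follows.
Invertibility also shows that an element of degree at most $n$ is
determined by its values at these nodes. So (I2) and the degree determine
$I_\mu$ up to a scalar, which is fixed by (I1).
\end{proof}

\section{The Jack limit}\label{sect5}

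Fix $N$, let $t=q^\kk$ with $\kk>0$, and for $\mu\in\Y(N)$ put
\begin{align*}
I_{\mu\mid N}(x_1,\dots,x_N;\kk)&:=\lim_{q\to1}(1-q)^{-|\mu|}
I_{\mu\mid N}(q^{-x_1},\dots,q^{-x_N}),\\
\wH_{\mu\mid N}(u_1,\dots,u_N;\kk)&:=\lim_{q\to1}(1-q)^{|\mu|}
\wH_{\mu\mid N}(q^{-u_1},\dots,q^{-u_N}).
\end{align*}
The first limit is the interpolation Jack polynomial \cite{KS}, \cite{Ok};
its coefficients lie in $\Q(\kk)$. The second limit exists by Corollary
\ref{cor.rat}: one replaces each factor $u-q^{-j}t^i$ in \eqref{eq3.W} by
$u-j+i\kk$, and $\varphi_{\mu/\nu}$ by its Jack limit
\cite[Ch.~VI, \S10]{M}.\footnote{Accordingly, in the Jack weight displayed
in \cite[\S8]{Ols} we read $\varkappa_i-j+1$ for $\varkappa_i+j-1$.} The
result is a rational function over $\Q(\kk)$, whose expansion in
$u_1^{-1},\dots,u_N^{-1}$ has no terms of degree less than $|\mu|$. Let
$$
F(x,u):=\sum_{m\ge0}\frac{\kk(\kk+1)\cdots(\kk+m-1)}{m!}\,
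\frac{x(x-1)\cdots(x-m+1)}{(u-1)\cdots(u-m)}\in\Q[x,\kk][[u^{-1}]].
$$

\begin{theorem}[{Olshanski \cite[Theorem 8.1]{Ols}}]\label{thm.Jack}
As power series in $u_1^{-1},\dots,u_N^{-1}$,
\begin{equation}\label{eq5.A}
\sum_{\mu\in\Y(N)}I_{\mu\mid N}(x_1,\dots,x_N;\kk)\,
\wH_{\mu\mid N}(u_1,\dots,u_N;\kk)
=\prod_{i,r=1}^N\frac{F(x_i,u_r)}{F(-(i-1)\kk,u_r)}.
\end{equation}
\end{theorem}

\begin{proof}
All coefficients on both sides are polynomials in $x_1,\dots,x_N$. So it is
enough to compare the two sides on the Zariski dense set of points
$x_i=\la_i-(i-1)\kk$, where $\la\in\Y(N)$.

At such a point, $q^{-x_i}$ is the $i$th coordinate of $X(\la)$. Evaluate
\eqref{eq2.Cauchy} at $X(\la)$, with $u_r=\infty$ for $r>N$. By (I2), the
terms with $|\mu|>|\la|$ vanish, and hence so do the corresponding terms of
\eqref{eq5.A}. Using \eqref{eq2.G} and Corollary \ref{cor.rat}, we are left
with an identity of rational functions, in which the sum is \emph{finite}:
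$$
\sum_{\mu\in\Y(N),\ |\mu|\le|\la|}I_\mu(X(\la))\,
\wH_{\mu\mid N}(u_1,\dots,u_N)
=\prod_{r=1}^N\prod_{(i,j)\in\la}
\frac{u_r-q^{-j}t^{i}}{u_r-q^{-j}t^{i-1}}.
$$
Replace $u_r$ by $q^{-u_r}$ and let $q\to1$. The left-hand side of
\eqref{eq5.A} at our point is seen to be
\begin{equation}\label{eq5.B}
\prod_{r=1}^N\prod_{(i,j)\in\la}\frac{u_r-j+i\kk}{u_r-j+(i-1)\kk}.
\end{equation}

For integers $m\ge0$, the Chu--Vandermonde sum gives
$F(m,u)=\prod_{j=1}^m\frac{u-j+\kk}{u-j}$. Hence
$$
F(x,u)=\frac{u-x+\kk}{u-x}\,F(x-1,u)
$$
for all positive integers $x$, and therefore identically, as the
coefficients are polynomials in $x$. Applying this relation with
$x=j-(i-1)\kk$ for $j=1,\dots,\la_i$ shows that the right-hand side of
\eqref{eq5.A} also equals \eqref{eq5.B}.
\end{proof}

\end{document}
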